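# Optimal Random Audits and the Division of Surplus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal collects part of a surplus that only an agent observes, and can commit to costly random audits. We solve this problem of Townsend (1979) and Border and Sobel (1987) for every continuous distribution with interval support and finite mean. The binding incentive constraints are non-local, but they can be computed before the mechanism is known. When random audits are optimal, the right tail decides whether payments resemble debt or equity. Payments are bounded for a lognormal surplus with $\sigma<1$, grow like a power for $\sigma>1$, and grow linearly under a Pareto tail. The agency cost of the best debt contract is at most $e/(e-1)$ times the minimum, and this factor is sharp. If the agent can also acquire evidence at a linear cost, poor types carry the burden of proof and rich types are audited.

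## 1 Introduction

Tax authorities and lenders collect payments that depend on figures they do not observe. Checking the figures is costly, so they check only some. How often should each report be audited, and how much should it pay? We answer these questions in the standard model of costly state verification.

Formally, an agent privately knows a surplus and cannot pay more than this surplus. A principal commits to audit probabilities and to payments with and without an audit. Both are risk neutral, and rewards for honesty are bounded. If audits must be deterministic, debt is optimal (Townsend 1979; Gale and Hellwig 1985). If audits may be random, Border and Sobel (1987) and Chander and Wilde (1998) show that payments increase and audit probabilities decrease in the report. Many mechanisms have these properties. To our knowledge, it has remained open which of them is optimal for a general distribution.

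The difficulty is that an evader who is caught loses everything, so small lies do not pay. Each type is tempted by a distant report, and which report this is depends on the mechanism. Moreover, the rent left to one type can attract a higher type, whose rent attracts a still higher one. Kattwinkel and Preusser (2025) point out that optimality in the Border–Sobel model therefore involves perturbations at infinitely many types at once.

Our main result, Theorem 1, solves the problem. The key observation is that the *evasion map*, which assigns to each type its most tempting report, can be computed from the primitives alone. One equation determines the map from the top of the distribution downward, and a second determines it from the bottom upward. A cutoff joins the two pieces. Given the map, the mechanism solves two linear equations. A cutoff exists whenever the support is bounded and the principal has some funds, and the optimal mechanism is then unique. When there is no cutoff, it is optimal to audit everyone or no one.

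We then answer three questions that qualitative properties leave open.

First, what do the richest types pay? When a cutoff exists, the elasticity of the payment converges to the largest root of $\theta=1-e^{-\delta\theta}$, where $\delta$ measures the thickness of the tail (Theorem 2). Thin tails produce capped payments, as under debt. Pareto tails produce a proportional claim, as under equity. The cap disappears within the lognormal family, at $\sigma=1$.

Second, how much is lost by using debt? The best debt contract raises the agency cost by at most a factor $e/(e-1)\approx1.58$, and no smaller factor holds for all distributions (Theorem 3).

Third, who should produce the evidence if both parties can? We solve the problem posed by Kattwinkel and Preusser for linear costs (Theorem 4). Types below a threshold prove their surplus and keep nothing. Types above it face the mechanism of Theorem 1.

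Section 2 presents the model, Section 3 solves it, and Section 4 takes up the three questions. Sections 5 and 6 cover extensions and earlier work. Proofs omitted from the text are in the appendix.

## 2 Model

### 2.1 Set-up

The agent's *type* is a surplus $x\in X=(a,b)$, where $0\le a<b\le\infty$, with distribution $F$. The principal has funds $\tau\ge0$. Border and Sobel study the case $\tau=0$. An audit reveals the surplus, and auditing the report $y$ costs $c(y)$.

We use the standard reduction to truthful mechanisms with maximal punishments, in the formulation of Kattwinkel and Preusser (2025).

**Definition 1.** A *mechanism* consists of measurable functions $p(y)\in[0,1]$ and $r_P(y),r_\emptyset(y)\in[0,y+\tau]$ on $X$. It is played as follows.

1. The agent advances a payment $y\le x$, which we call the report.
2. The principal audits with probability $p(y)$. Reports outside $X$ are always audited.
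3. If an audit shows $y<x$, the principal takes the whole surplus. If it shows $y=x$, the agent is refunded $r_P(y)$. Without an audit, the agent is refunded $r_\emptyset(y)$.

Every type must find it optimal to report truthfully.

### 2.2 Incentives and profit

The *rent* of type $y$ is $U(y)=p(y)r_P(y)+(1-p(y))r_\emptyset(y)$. The expected *payment* is $\lambda(y)=y-U(y)$. Truth-telling requires
$$U(x)\ge(1-p(y))\,(x-y+r_\emptyset(y))\qquad\text{for all }y<x. \tag{IC}$$
Let $K(y)=\int_a^y c\,dF$. The principal's profit is $\mathbb E[x]-L$, where
$$L=\int U\,dF+\int p\,dK$$
is the *agency cost*. A mechanism is *optimal* if it minimizes $L$.

As is known from the papers above, the refunds can be eliminated.

**Lemma 1.** *Measurable functions with $0\le U(y)\le y+\tau$ and $0\le p\le1$ are the rent and audit probability of a mechanism if and only if, for all $y<x$,*
$$U(x)\ge(1-p(y))(x-y), \tag{A}$$
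$$U(x)\ge U(y)+x-y-p(y)(x+\tau). \tag{B}$$
*In that case one can choose the refunds so that*
$$p(y)r_P(y)=\min\{U(y),\,p(y)(y+\tau)\},\qquad (1-p(y))r_\emptyset(y)=U(y)-p(y)r_P(y). \tag{1}$$

*Proof.* The bounds on refunds imply $(1-p(y))r_\emptyset(y)\ge\max\{0,U(y)-p(y)(y+\tau)\}$. Substituting into (IC) gives (A) and (B). The refunds (1) are feasible and attain this lower bound. ∎

The right side of (B) exceeds that of (A) by $U(y)-p(y)(y+\tau)$. Thus (B) is the relevant constraint when the rent of $y$ is too large to be paid through audit rewards alone.

### 2.3 Assumptions

The distribution $F$ has a finite mean, has no atoms, and is strictly increasing on $X$. It need not have a density. The cost $c$ is measurable, $F$-integrable, and bounded away from zero. The leading case is constant $c$.

## 3 Optimal mechanisms

### 3.1 The evasion map

To motivate the construction, think of the multipliers on (A) and (B) as a fictitious population of evaders. Suppose that (A) is relevant for reports below some $s$, and (B) for reports above $s$.

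**How many evaders does a report need?** Raising $p(y)$ costs $dK(y)$. It lowers the payoff of an evader $x$ at rate $x-y$ under (A), and at rate $x+\tau$ under (B). To justify its audit probability, the report $y$ must therefore receive a mass $dK(y)/(x-y)$ of evaders if $y<s$, and $dK(y)/(x+\tau)$ if $y>s$.

**How many evaders does a type supply?** Each type supplies its own mass $dF$, which is the direct cost of raising its rent. A type above $s$ also passes on all the evaders it receives. Its marginal rent is paid without an audit, so those evaders collect it too.

We match supply and demand in increasing order.

**From the top.** Let $h(y)>y$ be the type matched to a high report $y$. The reports between $y$ and $h(y)$ must absorb the mass of all types above $h(y)$:
$$1-F(h(y))=\int_y^{h(y)}d\nu,\qquad\text{where } d\nu(t)=\frac{dK(t)}{h(t)+\tau}. \tag{2}$$

**From the bottom.** For $s\in(a,b]$, the supply of evaders is
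$$dM_s(x)=dF(x)+\mathbf 1(x>s)\,d\nu(x).$$
In particular, $M_b=F$. Let $g_s(x)$ be the report matched to a low type $x$. Total evasion must equal the cost of auditing the reports that are used:
$$K(g_s(x))=\int_a^x\big(t-g_s(t)\big)\,dM_s(t). \tag{3}$$

**Lemma 2.**

1. *Exactly one measurable $h\colon X\to X$ with $h(y)>y$ solves (2) for all $y\in X$. It is continuous and strictly increasing, and it maps $\nu$ on $(y,b)$ to $F+\nu$ on $(h(y),b)$.*
2. *For each $s\in(a,b]$, exactly one continuous $g_s\colon[a,b)\to[a,b)$ solves (3). It is strictly increasing, and $g_s(x)<x$ for $x>a$. If $b<\infty$, also $g_s(b-)<b$.*
3. *If $s<s'$, then $0\le K(g_s(x))-K(g_{s'}(x))\le K(s')-K(s)$ for all $x$.*

The proof obtains $h$ by monotone iteration and $g_s$ from a scalar initial value problem.

**Definition 2.** A *cutoff* is a type $s\in X$ with $g_s(h(s))=s$. Given a cutoff, let $x^*=h(s)$. The *evasion map* $G$ equals $g_s$ on $(a,x^*]$ and $h^{-1}$ on $[x^*,b)$.

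The map $G$ is a continuous increasing bijection of $X$ with $G(x)<x$. Its definition does not refer to any mechanism.

### 3.2 The solution

Given a cutoff, define the rent for $x\le x^*$ by
$$U(x)=\frac{\varphi(x)}{\dfrac{\varphi(s)}{s+\tau}+\dfrac1{x^*-s}},\qquad \varphi(x)=\exp\Big(-\int_x^{x^*}\frac{dt}{t-G(t)}\Big). \tag{4}$$
Continue $\lambda(x)=x-U(x)$ to $x\ge x^*$ by the linear delay equation
$$(x+\tau)\,\lambda'(x)=\lambda(x)-\lambda(G(x)). \tag{5}$$
Define the audit probability by
$$p(G(x))=\lambda'(x), \tag{6}$$
and the refunds by (1). Call the result $m^*$.

**Theorem 1.**

1. *Suppose a cutoff $s$ exists. Then it is unique, $m^*$ is an optimal mechanism, and every optimal mechanism equals $m^*$ $F$-almost everywhere. Moreover:*
   - *(a) The payment $\lambda$ is continuously differentiable, strictly increasing and strictly concave.*
   - *(b) The audit probability is continuous and strictly decreasing, with values in $(0,1)$.*
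   - *(c) We have $r_\emptyset(y)>0$ exactly when $y>s$, and $r_P(y)=y+\tau$ exactly when $y\ge s$.*
   - *(d) Type $x$ has exactly one binding incentive constraint, toward $G(x)$.*
   - *(e) The profit is $\int_a^{x^*}G\,dM_s$.*
2. *Suppose no cutoff exists. If $g_b(b-)=b$, then* confiscation *is optimal: always audit and never refund. Otherwise it is optimal never to audit and to collect $a$ from every type.*
3. *Suppose $\int dK(y)/(y+\tau)<\infty$, as is the case when $a+\tau>0$. Then a cutoff exists if and only if $g_b(b-)<b$. This inequality holds if $b<\infty$ or if $K(b)>\mathbb E[x]-a$.*

In particular, if the support is bounded and $a+\tau>0$, then every type is audited with a probability strictly between zero and one, however cheap or expensive audits are.

**Uniform surplus.** Let $F$ be uniform on $(0,1)$, let $c$ be constant, and let $\tau>0$. Below the cutoff, (3) reads $cG'=x-G$. There the tempting amount of evasion is $x-G(x)=c(1-e^{-x/c})$, and the rent is proportional to $e^{x/c}-1$.

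**Exponential surplus.** Let $F(x)=1-e^{-x}$, again with $c$ constant and $\tau>0$. The gap $d=x-g_b$ solves $d'=1-de^{-d}/c$ with $d(0)=0$. If $c\le1/e$, the gap is bounded, so $g_b\to\infty$ and confiscation is optimal. If $c>1/e$, the gap grows linearly, so $g_b'=de^{-d}/c$ is integrable and a cutoff exists.

### 3.3 Why is the mechanism optimal?

The evaders yield an upper bound on the profit of every mechanism. The bound accounts for all chains of incentive constraints at once.

**Lemma 3.** *Let $s\in X$ satisfy $g_s(h(s))\le s$. Every mechanism has profit at most $\int_a^{h(s)}g_s\,dM_s$, and this bound is at most $s$. If $s$ is a cutoff, a mechanism attains the bound if and only if, for $F$-almost every $x$, the pair $(x,G(x))$ satisfies (A) with equality when $x<x^*$ and (B) with equality when $x>x^*$.*

*Proof.* Put $x^*=h(s)$. Let $G=g_s$ on $(a,x^*]$ and $G=h^{-1}$ on $(x^*,b)$, even if $s$ is not a cutoff.

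By (3), $G$ maps $(x-G(x))\,dM_s$ on $(a,x^*]$ to $dK$ on $(a,G(x^*)]$. By Lemma 2, $G$ maps $dM_s$ on $(x^*,b)$ to $d\nu$ on $(s,b)$. Hence it maps $(x+\tau)\,dM_s$ on $(x^*,b)$ to $dK$ on $(s,b)$.

Apply (A) to $(x,G(x))$ for $x\le x^*$ and (B) for $x>x^*$. Integrating against $M_s$ gives
$$\int U\,dM_s\ \ge\ \int(x-G)\,dM_s-\int_a^{G(x^*)}p\,dK-\int_s^b p\,dK+\int_s^bU\,d\nu .$$
All terms are finite, because $U(y)\le y+\tau$ and $(y+\tau)\,d\nu\le dK$. The left side equals $\int U\,dF+\int_s^bU\,d\nu$, so the last term cancels. Since $G(x^*)\le s$ and $p\ge0$,
$$L\ \ge\ \int(x-G)\,dM_s=\mathbb E[x]-\int_a^{x^*}G\,dM_s .$$
The equality uses $\int_{x^*}^bG\,dM_s=\int_s^b y\,d\nu(y)$. By (2), $M_s((a,x^*])=1$, so the bound on profit is at most $G(x^*)\le s$.

If $s$ is a cutoff, the only inequalities used are (A) and (B). The equality statement follows because $M_s$ and $F$ have the same null sets. ∎

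Equations (4)–(6) make these constraints bind. Appendix A.2 shows that the resulting payment is concave, so that all other constraints hold as well.

## 4 Debt, equity, and the burden of proof

### 4.1 What do the richest types pay?

Let $b=\infty$, and let $F$ have a positive density $f$ for large $x$. Define the tail index
$$\delta=\lim_{x\to\infty}\frac{(1-F(x))\log x}{x f(x)}\in[0,\infty].$$
Let $\theta(\delta)$ be the largest root of $\theta=1-e^{-\delta\theta}$, with $\theta(\infty)=1$. This root is zero for $\delta\le1$ and lies in $(0,1)$ for $1<\delta<\infty$.

**Theorem 2.** *Let $c$ be constant, and suppose that a cutoff and the limit $\delta$ exist. In the optimal mechanism,*
$$\frac{x}{G(x)}\to e^{\delta}\qquad\text{and}\qquad\frac{x\lambda'(x)}{\lambda(x)}\to\theta(\delta).$$

1. *If $\delta<1$, payments are bounded.*
2. *If $1<\delta<\infty$, then $\lambda(x)=x^{\theta(\delta)+o(1)}$.*
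3. *If $xf(x)/(1-F(x))$ is bounded for large $x$, then $\lambda(x)/x$ and $p(x)$ converge to a common limit in $(0,1)$.*

| Surplus | $\delta$ | Payment of the rich |
|---|---|---|
| Exponential, Weibull, truncated normal | $0$ | bounded |
| Lognormal, $\sigma<1$ | $\sigma^2$ | bounded |
| Lognormal, $\sigma>1$ | $\sigma^2$ | $x^{\theta(\sigma^2)+o(1)}$ |
| Pareto with finite mean | $\infty$ | asymptotically linear |

Here $\sigma^2$ is the variance of $\log x$. The limiting elasticity depends neither on the audit cost nor on the principal's funds.

For intuition, note that a thick tail holds a lot of surplus in few hands. A few rich types then justify auditing many reports, so each of them is matched to a report far below its surplus. In the limit that report is $e^{-\delta}x$. Substituting $\lambda(x)=x^\theta$ into (5), and ignoring $\tau$, gives $\theta=1-e^{-\delta\theta}$.

The hypothesis that a cutoff exists matters. By Theorem 1 it holds in all four rows when $a+\tau>0$ and $c>\mathbb E[x]-a$. For small $c$, confiscation may be optimal instead.

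### 4.2 How good is debt?

A *debt contract* with face value $D\in[a,b]$ confiscates reports below $D$ after a certain audit. All other types pay $D$ and are not audited. Its agency cost is $K(D)+\mathbb E(x-D)_+$.

**Theorem 3.** *Some debt contract has agency cost at most $e/(e-1)$ times the minimal agency cost. For every constant $c$ and every $\tau\ge0$, no smaller factor works for all $F$.*

The proof replaces any mechanism by a lottery over face values. The lottery multiplies each type's audit probability and each type's rent by at most $e/(e-1)$.

### 4.3 Who bears the burden of proof?

We now let the agent acquire evidence, as in Kattwinkel and Preusser (2025), but with linear costs. Let $c$ be constant. After reporting, the agent covertly chooses a probability $e_A$ of obtaining conclusive evidence, at cost $ke_A$. We assume $0<k\le a+\tau$, so that the principal can reimburse this cost.

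An agent who proves that the report $y$ is truthful receives a refund $r_A(y)\in[0,y+\tau]$ and is not audited. Otherwise the mechanism continues as before, with expected refund $R=pr_P+(1-p)r_\emptyset$. The recommended effort $e_A(y)$ must maximize $e_A\,(r_A(y)-R(y)-k)$, so the rent is $U=\max\{R,r_A-k\}$. An evader has no use for evidence, so (IC) is unchanged. The agency cost is
$$\int\big[U+ke_A+(1-e_A)\,cp\big]\,dF .$$

If $k\ge c$, the agent's evidence has no value. For the other case, let $L^*(z)$ be the minimal agency cost without agent evidence when only the types in $(z,b)$ are present, each with its original mass. Theorem 1 computes $L^*(z)$, and we set $L^*(b)=0$.

**Theorem 4.** *Let $k<c$. The function $kF(z)+L^*(z)$ has a minimizer on $[a,b]$. For every minimizer $z$, the following mechanism is optimal.*

1. *Types $y\le z$ provide evidence, are refunded $k$, and keep no rent. If they fail to provide evidence, they are audited with certainty and refunded nothing.*
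2. *Types $y>z$ provide no evidence. They face the mechanism $m^*$ for $F$ conditional on $(z,b)$.*

*If $z\in(a,b)$ and $F$ has a continuous positive density near $z$, then $p(z+)=k/c$.*

Thus the burden of proof falls on the agent exactly where random audits would have to be most frequent. At the threshold, the expected cost of an audit equals the cost of the agent's evidence.

## 5 Discussion

**Financial contracts.** In lending problems one minimizes audit costs subject to the investor breaking even. Let the true cost be a constant $c$, and solve our problem for some $\tilde c>c$. A mechanism with at least the same profit under $c$ and fewer expected audits would earn strictly more under $\tilde c$. So the solution for $\tilde c$ is an optimal contract for the investment that it finances. The relevant cost in Theorem 2 is then this shadow cost.

**Convex audit costs.** Suppose that auditing with probability $p$ costs $C(p)$, where $C$ is convex and continuously differentiable with $C'(0)>0$. The feasible pairs $(U,p)$ form a convex set by Lemma 1. Hence a mechanism is optimal if and only if it is optimal for the linear costs $c(y)=C'(p(y))$. If $b<\infty$ and $a+\tau>0$, every optimal mechanism therefore has the form (4)–(6) almost everywhere, for these costs. The evasion map now depends on the mechanism, so this is a fixed-point characterization.

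**Atoms and gaps.** Theorem 1 does not directly cover finitely many types. For constant $c$ and $a+\tau>0$, Appendix A.6 uses it to construct, for any distribution with finite mean, a mechanism whose agency cost is within any given $\varepsilon>0$ of the infimum.

**What we do not solve.** Kattwinkel and Preusser assume strictly convex effort costs for both parties. Their objective need not be convex, and Theorem 4 does not cover their specification. We also do not treat risk aversion.

## 6 Related literature

Border and Sobel (1987) characterize efficient mechanisms with finitely many types. They find increasing payments, decreasing audit probabilities, and rebates after audits. Chander and Wilde (1998) obtain concave payments whose slopes determine the audit probabilities. The qualitative features in Theorem 1 are strict versions of these findings. What we add is the mechanism itself, its uniqueness, and its dependence on the distribution. Mookherjee and Png (1989) and Popov (2016) study random audits of a risk-averse agent. With given taxes and proportional fines, audit policies take a simple threshold form (Sánchez and Sobel 1993).

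Our starting point is Kattwinkel and Preusser (2025). They characterize a class of undominated mechanisms, which they call tight, when both parties acquire evidence. They also derive first-order conditions that balance audit costs at a report against rents at the type it attracts. These conditions are necessary when binding constraints are one-to-one, and sufficient under a concavity assumption. Equations (2) and (3) express the same kind of balance. In their model the conditions involve the unknown efforts. We show that with linear costs the balance equations can be solved on their own, including the infinite chains of constraints. Lemma 4 below adapts their regularization of loss functions.

Reading multipliers as flows or transport plans is familiar from Cai, Devanur and Weinberg (2016) and Daskalakis, Deckelbaum and Tzamos (2017). An equation similar to (3) appears as the auditor's indifference condition in the no-commitment game of Erard and Feinstein (1994), where evasion occurs in equilibrium.

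Boyd and Smith (1994) find that debt loses little in calibrated examples. Theorem 3 gives the exact worst case for the agency cost. Its lottery is an analogue of the randomized ski-rental rule of Karlin, Manasse, McGeoch and Owicki (1994), where the same constant arises.

## 7 Concluding remarks

Non-local incentive constraints have been the obstacle to solving the random audit problem. With linear costs, the binding constraints can be identified first, by matching evaders to reports. The optimal mechanism, its behavior in the tail, and the assignment of the burden of proof all follow from this matching.

## A Proofs

### A.1 Proof of Lemma 2

**Step 1. Existence of $h$.** For measurable $j\colon X\to X$ with $j(y)\ge y$, let $d\nu_j=dK/(j+\tau)$. This measure is atomless, has full support, and is finite on $(y,b)$ for each $y\in X$. Let $\Phi j(y)$ be the unique $x\in(y,b)$ with $1-F(x)=\nu_j((y,x])$. Equivalently,
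$$(F+\nu_j)\big((\Phi j(y),b)\big)=\nu_j\big((y,b)\big).$$
Thus $\Phi j$ is continuous and strictly increasing, and maps $\nu_j$ on $(y,b)$ to $F+\nu_j$ on $(\Phi j(y),b)$. Integrating $x+\tau$ gives
$$\int_y^b\frac{\Phi j(t)+\tau}{j(t)+\tau}\,dK(t)=\int_{\Phi j(y)}^b(x+\tau)\Big[dF(x)+\frac{dK(x)}{j(x)+\tau}\Big]. \tag{7}$$

A larger $j$ gives a smaller $\nu_j$ and hence a larger $\Phi j$. So the iterates $h_0=\mathrm{id}$, $h_{n+1}=\Phi h_n$ increase. For $j=h_n$, equation (7) yields
$$0<K(b)-K(y)\le\int_{h_{n+1}(y)}^b\big[(x+\tau)\,dF+dK\big].$$
Since $F$ has a finite mean, the right side vanishes as its lower limit tends to $b$. Hence $h(y)=\lim_n h_n(y)<b$. By dominated convergence $h$ solves (2), that is, $h=\Phi h$.

**Step 2. Uniqueness of $h$.** Any solution $j$ satisfies $j\ge h_n$ for all $n$, so $j\ge h$. For both $j$ and $h$, the left side of (7) equals $K(b)-K(y)$. If $j(y)>h(y)$, the right side is strictly smaller for $j$ than for $h$. Thus $j=h$.

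**Step 3. The function $g_s$.** Let $\xi$ be the continuous inverse of $x\mapsto M_s((a,x])$. In terms of $w=K\circ g_s\circ\xi$, equation (3) reads
$$w'(m)=\xi(m)-K^{-1}(w(m)),\qquad w(0)=0 .$$
The right side decreases in $w$, so there is at most one solution.

For existence, replace $w$ on the right by its projection onto $[0,K(\xi(m))]$. The right side is then continuous and lies in $[0,\xi(m)]$, so Peano's theorem gives a solution on the whole domain. This solution increases, and its derivative is zero whenever $w\ge K(\xi)$. It therefore stays in $[0,K(\xi)]$ and solves the original equation. In particular, $g_s(x)\le x$.

Suppose $g_s(x_0-)=x_0$ for some finite $x_0\in(a,b]$. The density $dM_s/dK$ is bounded, so $(t-g_s(t))\,dM_s\le\frac12dK$ just below $x_0$. The nonnegative function $K-K\circ g_s$ then increases strictly there and cannot tend to zero at $x_0$. This contradiction gives the strict inequalities in part 2. By (3), $g_s$ is strictly increasing.

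**Step 4. Dependence on $s$.** Let $\Delta=K\circ g_s-K\circ g_{s'}$. Then $\Delta(a)=0$ and
$$d\Delta=(g_{s'}-g_s)\,dM_{s'}+(t-g_s)\,\mathbf 1(s<t\le s')\,d\nu .$$
The first term has the sign of $-\Delta$. The second lies between $0$ and $\mathbf 1(s<t\le s')\,dK$. Hence $\Delta$ cannot become negative, and then $\Delta\le K(s')-K(s)$. ∎

### A.2 Proof of Theorem 1

In Steps 1–4, fix a cutoff $s$.

**Step 1. The payment is well defined and continuously differentiable.** By (4),
$$(x-G(x))\,U'(x)=U(x)\qquad\text{for }x\le x^*. \tag{8}$$
Since $t-G(t)\le t-a$, we have $U(a+)=0$. Put $p_*=1-U(x^*)/(x^*-s)$, which is the left derivative of $\lambda$ at $x^*$. The normalization in (4) is equivalent to
$$U(s)=p_*(s+\tau). \tag{9}$$
In particular, $p_*\in(0,1)$.

Equation (5) is a linear ordinary differential equation on each of the intervals $[x^*,h(x^*)]$, $[h(x^*),h(h(x^*))]$, and so on, once $\lambda$ is known below that interval. These intervals cover $[x^*,b)$, because $h$ is continuous and has no fixed point. So (5) has a unique solution. By (9),
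$$\lambda(x^*)-\lambda(s)=p_*(x^*-s)+U(s)=p_*(x^*+\tau).$$
Hence the right derivative of $\lambda$ at $x^*$ also equals $p_*$.

**Step 2. The payment is strictly increasing and strictly concave.** By (8) and (5), $U'$ is continuous and locally of bounded variation. The product rule for Stieltjes measures applied to (8) gives $(x-G)\,dU'=U'\,dG$. Thus $U'$ is positive and strictly increasing on $(a,x^*]$, and $\lambda'\ge p_*>0$ there.

If $\lambda'$ had a first zero $x>x^*$, then $\lambda(x)>\lambda(G(x))$ would contradict (5). So $\lambda$ is strictly increasing everywhere. The product rule applied to (5) gives $(x+\tau)\,d\lambda'=-d(\lambda\circ G)$. So $\lambda'$ also decreases strictly above $x^*$.

This proves (a) and, by (6), (b). It also gives $0<U(x)<x-a$.

**Step 3. $m^*$ is an optimal mechanism.** Since $U$ is strictly convex with $U(a+)=0$, the ratio $U(y)/(y+\tau)$ increases. The function $p$ decreases strictly, and the two are equal at $s$ by (9). Hence $U(y)-p(y)(y+\tau)$ has the sign of $y-s$. This proves (c). It also shows that the payoff from reporting $y$ is the right side of (A) for $y\le s$, and the right side of (B) for $y\ge s$.

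This payoff is affine in the true type. By (6), its slope is $U'(G^{-1}(y))$. By (8) or (5), it equals $U$ at $G^{-1}(y)$. It is therefore the tangent to the strictly convex function $U$ at that point. This proves (IC) and (d). Lemma 3 gives optimality and (e).

**Step 4. Uniqueness.** Let $(\tilde U,\tilde p)$ come from an optimal mechanism. Let $N$ be the set of $x\ne x^*$ at which the equality in Lemma 3 holds. It has full $F$-measure and is therefore dense. Both $G$ and $G^{-1}$ preserve $F$-null sets, by the two change-of-variable identities in the proof of Lemma 3.

For $x\in N$, let $\ell_x$ be the right side of the binding constraint, viewed as an affine function of the true type. Its slope is $1-\tilde p(G(x))\in[0,1]$. It equals $\tilde U$ at $x$ and lies below $\tilde U$ on $(G(x),b)$.

Every point has an open interval $I$ around it with $G(x)<\inf I$ for all $x\in I$. On $I$, the function $\sup_{x\in N\cap I}\ell_x$ is convex and Lipschitz, and it agrees with $\tilde U$ on $N\cap I$. Since $N$ is dense, these functions combine into one convex function $V$ on $X$. At each $x\in N$, the number $1-\tilde p(G(x))$ is a subgradient of $V$.

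On the dense set $N\cap G^{-1}(N)$, the binding constraints express this subgradient as the value of $V'$ prescribed by (8) below $x^*$, and by (5) above $x^*$. These expressions are continuous in $x$. A convex function is continuously differentiable on an interval if a continuous function is a subgradient on a dense subset. So $V$ solves (8) below $x^*$, and $x-V(x)$ solves (5) above $x^*$. Thus $V$ is determined by $V(x^*)$.

It also follows that $\tilde p$ agrees almost everywhere with a function that is continuous on each side of $s$. Its one-sided limits at $s$ satisfy
$$p_-=1-\frac{V(x^*)}{x^*-s},\qquad p_+(x^*+\tau)=p_-(x^*-s)+V(s).$$
For almost every $y<s$, (A) binds and (B) holds, so $\tilde U(y)\le\tilde p(y)(y+\tau)$. Hence $V(s)\le p_-(s+\tau)$. For almost every $y>s$, (B) binds and (A) holds, so $V(s)\ge p_+(s+\tau)$. Substituting for $p_+$ turns this into $V(s)\ge p_-(s+\tau)$.

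Therefore $V$ satisfies (9), and $V=U$. Consequently $(\tilde U,\tilde p)=(U,p)$ almost everywhere. Given (IC), equality in (A) forces $r_\emptyset(y)=0$, and equality in (B) forces $r_P(y)=y+\tau$. So the refunds agree too. Finally, (c) identifies $s$ from the mechanism, so the cutoff is unique.

**Step 5. The remaining claims.** Suppose $g_b(b-)=b$. Integrating (A) at $(x,g_b(x))$ against $F$ and using (3) gives $\int U\,dF\ge\int(1-p)\,dK$. Thus $L\ge K(b)$, which confiscation attains. By Step 4, there is then no cutoff.

Suppose instead that $g_b(b-)<b$. The function $\Gamma(s)=K(s)-K(g_s(h(s)))$ is continuous by Lemma 2, and its zeros are the cutoffs. Part 3 of that lemma gives
$$\Gamma(s)\ge2K(s)-K(b)-K(g_b(b-)),$$
which is positive for $s$ near $b$. If there is no cutoff, then $\Gamma>0$ on $X$. Lemma 3 then bounds profit by every $s>a$, and hence by $a$. Never auditing attains this bound.

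If also $\int dK/(y+\tau)<\infty$, then $\nu$ is finite, and (2) forces $h(a+)>a$. Since $g_s(h(s))\ge g_b(h(a+))>a$, we have $\Gamma(s)<0$ for $s$ near $a$. So a cutoff exists.

Finally, $g_b(b-)<b$ holds when $b<\infty$ by Lemma 2. It holds when $K(b)>\mathbb E[x]-a$ because (3) gives $K(g_b(b-))\le\mathbb E[x]-a$. ∎

### A.3 Proof of Theorem 2

**Step 1. The evasion ratio.** Write $\bar F=1-F$. For $x>x^*$, equation (7) with $j=h$ and $y=G(x)$ gives
$$x\bar F(x)\le c\bar F(G(x))\le\bar F(x)\big(\mathbb E[t\mid t>x]+\tau+c\big).$$
Let $J(x)=\int_{G(x)}^x (f/\bar F)\,dt=\log\big(\bar F(G(x))/\bar F(x)\big)$. Then $J(x)\ge\log(x/c)$. If $\delta<\infty$, then $tf(t)/\bar F(t)\ge2$ for large $t$. In that case $\mathbb E[t\mid t>x]\le2x$ for large $x$, and $J(x)=\log x+O(1)$.

Let $\Delta(x)=\log(x/G(x))$. Since $G(x)\to\infty$, the definition of $\delta$ gives
$$\frac{\Delta(x)\big(\log x-\Delta(x)/2\big)}{J(x)}=\frac1{J(x)}\int_{G(x)}^x\frac{\log t}{t}\,dt\ \longrightarrow\ \delta .$$
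For large $x$, the factor $\log x-\Delta/2$ lies between $\frac12\log x$ and $\log x$. If $\delta<\infty$, it follows that $\Delta$ is bounded, and then that $\Delta\to\delta$. If $\delta=\infty$, the lower bound on $J$ gives $\Delta\to\infty$.

**Step 2. The elasticity.** Use the variable $v=\log(x+\tau)$. Define
$$\eta(v)=\frac{(x+\tau)\lambda'(x)}{\lambda(x)}=\frac{d\log\lambda}{dv},\qquad W(v)=\log\frac{x+\tau}{G(x)+\tau}.$$
Then $W(v)=\Delta(x)+o(1)\to\delta$. For $x\ge x^*$, equation (5) becomes
$$\eta(v)=1-\exp\Big(-\int_{v-W(v)}^v\eta\Big)\in(0,1). \tag{10}$$
If $\delta<\infty$, then $\bar\eta=\limsup\eta$ satisfies $\bar\eta\le1-e^{-\delta\bar\eta}$, so $\bar\eta\le\theta(\delta)$. For $\delta=\infty$ this last bound is trivial. This proves convergence when $\delta\le1$.

Let $\delta>1$ and fix $d\in(1,\delta)$. Take $T$ large enough that $W\ge d$ on $[T,\infty)$. Choose $\eta_0>0$ smaller than both $\theta(d)$ and $\min_{[T-d,T]}\eta$. At a first point after $T$ where $\eta=\eta_0$, equation (10) would give $\eta_0\ge1-e^{-d\eta_0}>\eta_0$. So $\underline\eta=\liminf\eta$ is positive.

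By (10), $\underline\eta\ge1-e^{-d\underline\eta}$, and hence $\underline\eta\ge\theta(d)$. Letting $d\uparrow\delta$ proves $\eta\to\theta(\delta)$. Part 2 follows by integration.

**Step 3. Parts 1 and 3.** If $\delta<d<1$, then (10) gives $\eta(v)\le\int_{v-d}^v\eta$ for all $v$ above some $T$. Hence $\int_T^{T'}\eta\le d\int_{T-d}^{T'}\eta$ for all $T'>T$. So $\int_T^\infty\eta<\infty$, and $\lambda$ is bounded.

If $tf(t)/\bar F(t)\le B$ for large $t$, then $\delta=\infty$ and $B\Delta\ge J\ge\log(x/c)$. Thus $W$ grows at least linearly in $v$. Since $\eta\to1$, equation (10) gives $0<1-\eta\le e^{-W/2}$ for large $v$, so $1-\eta$ is integrable. Now $\eta-1$ is the derivative of $\log(\lambda/(x+\tau))$ with respect to $v$. Hence $\lambda(x)/x$ has a positive limit. By concavity and (6), $\lambda'$ and $p$ have the same limit. It is below one because $p$ decreases. ∎

### A.4 Proof of Theorem 3

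**Step 1. The bound.** Let $\rho=e/(e-1)$ and take any mechanism. The function $Q(y)=\sup_{t\le y}(1-p(t))$ is increasing. By (A), $Q(y)\le\min\{1,U(x)/(x-y)\}$ for $y<x$.

Draw $D\in[a,b]$ so that $\Pr(D\le y)=(1-\rho+\rho Q(y))_+$ for all but countably many $y\in X$. The audit probability of such a $y$ is $\Pr(D>y)\le\rho\,p(y)$. The rent of type $x$ is
$$\begin{aligned}\mathbb E(x-D)_+=\int_a^x\Pr(D\le y)\,dy&\le\int_0^\infty\big(1-\rho+\rho\min\{1,U(x)/t\}\big)_+dt\\&=U(x)\Big[1+\int_1^e\Big(1-\rho+\frac\rho t\Big)dt\Big]=\rho\,U(x).\end{aligned}$$
So the expected agency cost of the lottery is at most $\rho L$. Some face value does at least as well.

**Step 2. Sharpness.** For small $\varepsilon>0$, let $a=1$, $b_0=1+c\varepsilon$ and $b=b_0+\varepsilon^2$. Let $F$ spread mass $\varepsilon$ uniformly on $(a,b_0)$ and mass $1-\varepsilon$ uniformly on $(b_0,b)$.

A face value $D\le b_0$ has agency cost at least $(D-a)+(1-\varepsilon)(b_0-D)\ge(1-\varepsilon)c\varepsilon$. A higher face value has agency cost at least $c\varepsilon$.

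Now give every type the rent $u=c\varepsilon/e$, and let $p(y)=\max\{1-u/(b-y),\,b-y\}$. The first term ensures (A), and the second ensures (B). Since $\mathbb E[b-y]=O(\varepsilon^2)$, the agency cost is at most
$$u+\int_u^{c\varepsilon+\varepsilon^2}\Big(1-\frac ut\Big)dt+O(\varepsilon^2)=\Big(1-\frac1e\Big)c\varepsilon+O(\varepsilon^2).$$
Letting $\varepsilon\to0$ proves the claim. ∎

### A.5 Proof of Theorem 4

**Lemma 4.** *Let $a+\tau>0$, and let $(U,p)$ satisfy the conditions of Lemma 1 on a set of types $S\subseteq[a,\infty)$. Some pair $(\hat U,\hat p)$ satisfies them on all of $[a,\infty)$, has $\hat U\le U$ and $\hat p\le p$ on $S$, and is such that $\hat p$ decreases and $x-\hat U(x)$ increases.*

*Proof.* Let $\hat\lambda(x)=\max\{a,\sup_{t\in S,\,t\le x}(t-U(t))\}$. This function increases and takes values in $[a,x]$. Put $\hat U(x)=x-\hat\lambda(x)$ and
$$\hat p(y)=\sup_{x>y}\ \max\Big\{\frac{\hat\lambda(x)-y}{x-y},\ \frac{\hat\lambda(x)-\hat\lambda(y)}{x+\tau}\Big\}\in[0,1].$$
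Then (A) and (B) hold. Both ratios decrease in $y$, so $\hat p$ decreases.

Let $y\in S$ and $x>y$. Apply the original constraints to the types in $S\cap(y,x]$, and use $\hat\lambda(y)\le y$ for lower types. This gives $\hat\lambda(x)\le y+p(y)(x-y)$ and $\hat\lambda(x)\le\hat\lambda(y)+p(y)(x+\tau)$. Hence $\hat p(y)\le p(y)$. ∎

**Step 1. A lower bound.** Take any mechanism with agent evidence. If $e_A(y)<1$, then $U(y)=R(y)$, so (A) and (B) hold for the report $y$. If $e_A(y)=1$, reset $p(y)$ to one. This leaves the agency cost unchanged, and (A) and (B) then hold for this report because $0\le U(y)\le y+\tau$.

The agency cost is at least $\int[U+\min\{k,cp\}]\,dF$. For $k\ge c$, this is the cost of a mechanism without agent evidence, as claimed in the text.

Let $k<c$. By Lemma 4, we may take $p$ decreasing in this lower bound. Then $cp>k$ below some $z\in[a,b]$, and $cp\le k$ above it. So the agency cost is at least $kF(z)+L^*(z)$.

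**Step 2. Attainment.** For $z<z'$, restricting a mechanism to $(z',b)$ gives $L^*(z')\le L^*(z)$. Confiscating the types in $(z,z']$ gives $L^*(z)\le L^*(z')+c(F(z')-F(z))$. So $L^*$ is continuous on the compact interval $[a,b]\subseteq[0,\infty]$, and a minimizer $z$ exists.

If $z<b$, confiscation is not optimal on $(z,b)$, since otherwise the threshold $b$ would be strictly better. As $z+\tau>0$, Theorem 1 provides a cutoff for the conditional distribution. Complete the stated mechanism by setting $r_A=0$ above $z$. The recommended efforts are optimal for the agent, and underreporting to a type below $z$ yields zero. The agency cost is $kF(z)+L^*(z)$.

**Step 3. The audit probability at the threshold.** Write $p_0=p(z+)$. If $cp_0>k$, then $cp>k$ on some interval $(z,z')$. This gives $L^*(z)>k(F(z')-F(z))+L^*(z')$, contradicting the choice of $z$.

Suppose $p_0<p_1<k/c$. For small $\varepsilon$, extend the mechanism to $(z-\varepsilon,b)$ as follows. Audit the new types with probability $p_1$, put $U=0$ for them, and then raise all rents to
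$$\tilde U(x)=\max\{U(x),(1-p_1)(x-z+\varepsilon)\}.$$
By convexity, $U(x)\ge(1-p_0)(x-z)$. So rents change only on $(z-\varepsilon,z+C\varepsilon)$, where $C=(1-p_1)/(p_1-p_0)$. On this interval $\tilde U\le(C+1)\varepsilon$.

Constraint (A) holds by construction. For reports $y$ in this interval and small $\varepsilon$, we have $\tilde U(y)\le p(y)(y+\tau)$, so (B) follows from (A). For higher reports, (B) is only relaxed.

Moving the threshold to $z-\varepsilon$ thus changes the total cost by at most $(cp_1-k)f(z)\varepsilon+o(\varepsilon)<0$, where $f$ is the density. This is again a contradiction. ∎

### A.6 General distributions

Let $F$ have a finite mean and lowest type $a$, with $a+\tau>0$, and let $c$ be constant. Let $Z$ be an independent standard exponential variable, and let $0<\varepsilon\le a+\tau$. Theorem 1 gives an optimal pair $(U,p)$ for the distribution of $x+\varepsilon Z$.

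Its agency cost exceeds the infimum for $F$ by at most $\varepsilon$. Indeed, Lemma 4 extends any mechanism for $F$ so that $\hat U(x+t)\le\hat U(x)+t$ and $\hat p(x+t)\le\hat p(x)$ for $t\ge0$.

Now define
$$\bar U(x)=\mathbb E\,U(x+\varepsilon Z),\qquad \bar p(x)=\min\Big\{1,\ \mathbb E\,p(x+\varepsilon Z)+\frac{\varepsilon}{a+\tau}\Big\}.$$
Then $0\le\bar U(x)\le x-a+\varepsilon\le x+\tau$. Averaging (A) and (B) over the pairs $(x+\varepsilon Z,\,y+\varepsilon Z)$ shows that $(\bar U,\bar p)$ satisfies both constraints. The added term in $\bar p$ covers the loss of at most $\varepsilon$ in (B), and both constraints are trivial where $\bar p=1$. So $(\bar U,\bar p)$ defines a mechanism for $F$ whose agency cost is within $\varepsilon\big(1+c/(a+\tau)\big)$ of the infimum. ∎
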